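\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\E{\mathbb{E}}
\newcommand\cE{\mathcal{E}}
\newcommand\cK{\mathcal{K}}
\newcommand\cJ{\mathcal{J}}
\newcommand\Ma{\mathfrak{M}}
\newcommand\one{\mathbf{1}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{Shifted cosine polynomials have many zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Littlewood asked how few zeros $f_A(x)=\sum_{a\in A}\cos(ax)$ can have in a period, where $A$ is a set of $n$ positive integers. Bedert has proved the lower bound $(\log\log n)^{1-o(1)}$. We obtain far larger bounds when the phase or the level is allowed to move. For every $A$, one of the three sums $\sum_{a\in A}\cos(ax+\varphi)$, $\varphi\in\{0,\pi/4,\pi/2\}$, has at least $\exp(c\sqrt{\log n})$ zeros. The proof rests on a structure theorem with polynomial bounds. If we average the number of zeros over all phases, or count the solutions of $f_A=\lambda$ at the worst level $\lambda$, then we determine the minimum up to a constant factor. In both cases it has order $n^{2/3}$.
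\end{abstract}

\maketitle

\section{Introduction}

For a finite non-empty set $A\subseteq\N=\{1,2,\ldots\}$ and $\varphi\in\R$, put
\[ f_{A,\varphi}(x)=\sum_{a\in A}\cos(ax+\varphi),\qquad f_A=f_{A,0}, \]
and let $Z(f)$ be the number of distinct zeros of $f$ in $\T=\R/2\pi\Z$. Problem~22 of Littlewood's collection \cite{L} asks for the least value of $Z(f_A)$ when $|A|=n$, and suggests that it is close to $n$. That suggestion was refuted by Borwein, Erd\'elyi, Ferguson and Lockhart \cite{BEFL}. Their random construction was later shown to give $O((n\log n)^{2/3})$ zeros by Ju\v{s}kevi\v{c}ius and Sahasrabudhe \cite{JS} and, independently, by Konyagin \cite{K}.

The lower bounds in the literature are of a much smaller order. Erd\'elyi \cite{E1} and Sahasrabudhe \cite{S} proved that $Z(f_A)\to\infty$, with powers of $\log\log\log n$ obtained in \cite{S,E2}, and Bedert \cite{B} reached $(\log\log n)^{1-o(1)}$. In this paper we prove a bound that exceeds every power of $\log n$, at the price of admitting two further phases.

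\begin{theorem}\label{thm:main1}
There is an absolute constant $c>0$ such that every $A\subseteq\N$ with $|A|=n$ satisfies
\[ \max\big\{Z(f_{A,0}),\,Z(f_{A,\pi/4}),\,Z(f_{A,\pi/2})\big\}\geq\exp\big(c\sqrt{\log n}\big). \]
\end{theorem}

So either the cosine sum has this many zeros, or the sine sum does, or the two sums agree at this many points.

If all phases, or all levels, are admitted, then the number of zeros becomes a power of $n$, and we can find its exact order. It turns out that the exponent $2/3$, which arose in \cite{JS,K} from one particular random model, is the true exponent for both of these problems.

\begin{theorem}\label{thm:main2}
With the minima taken over all $A\subseteq \N$ with $|A|=n$, we have
\[ \min_A\,\max_{\lambda\in\R}Z(f_A-\lambda)=\Theta(n^{2/3})\qquad\text{and}\qquad \min_A\int_0^{\pi}Z(f_{A,\varphi})\,d\varphi=\Theta(n^{2/3}). \]
\end{theorem}

By Rolle's theorem, it follows that every $f_A$ has $\Omega(n^{2/3})$ critical points. The case $\lambda=0$ of the upper bound removes the logarithm from the result of \cite{JS,K}. We should say plainly that we do not settle Littlewood's problem itself: our lower bounds do not apply to the single function $f_A$.

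The main step towards Theorem~\ref{thm:main1} is a description of the sets $A$ that give few zeros. Call $u:\Z\to\{0,1\}$ a \emph{$q$-pattern} if it is a linear combination of sequences $a\mapsto\zeta^a$, where the $\zeta$ are roots of unity of order at most $q$. Say that $A$ is \emph{$q$-structured} if $\N$ can be cut into at most $q$ intervals, on each of which $\one_A$ agrees with a $q$-pattern.

\begin{theorem}\label{thm:structure}
For each $\varphi\notin\frac{\pi}{2}\Z$ there is a constant $C_\varphi$ such that every finite non-empty $A\subseteq\N$ is $Z(f_{A,\varphi})^{C_\varphi}$-structured.
\end{theorem}

The plan of first proving piecewise periodicity comes from \cite{E1,S}. For $\varphi=0$ and $d=Z(f_A)$, the version in \cite{B} gives $\exp\exp(O(d\log d))$ periodic pieces. Theorem~\ref{thm:structure} excludes the pure cosine and sine sums, but for every other phase it replaces this double exponential by a polynomial.

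More broadly, Theorem~\ref{thm:structure} is a finite counterpart of the theorems of Szeg\H{o} and of Duffin and Schaeffer \cite{DS}, by which a power series with finitely many distinct coefficients that is bounded in a sector of the disc is eventually periodic. Theorem~\ref{thm:main2} belongs with the quantitative forms of the Sturm--Hurwitz theorem, such as \cite{St,J}, which relate the number of sign changes of a function to its low Fourier coefficients.

\subsection{Sketch of the proofs}
Put $P_A(x)=\sum_{a\in A}e^{iax}$. If $f_{A,\varphi}$ has few zeros and $\varphi\notin\frac\pi2\Z$, then $\T$ splits into a few arcs, on each of which $P_A$ stays in a sector of angle less than $\pi$. As $P_A$ has only positive frequencies, this bounds it in $L^p$, for some $p>1$, away from the ends of the arcs (Lemma~\ref{lem:Lp}). Consequently, on all but polynomially many windows, $\one_A$ is very close to a short sum of exponentials. Integrality turns the approximation into an exact recurrence, and Theorem~\ref{thm:structure} follows.

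For Theorem~\ref{thm:main1} the sectors have angle $\pi/4$. Near the roots of unity, the part of $A$ beyond a given scale must then carry at most half as much energy as the part below it. On the other hand, every residue class that is present at that scale has to be switched off later. This forces the two energies to be nearly equal, unless the scale itself makes up the difference. The energy therefore grows geometrically as we descend through the scales. For a $q$-structured set there is room for only $O(\log q)$ such scales, each of ratio $q^{O(1)}$, and so $\log n=O(\log^2q)$.

The lower bounds in Theorem~\ref{thm:main2} come from comparing geometric means. That of $|f_A'|$ is at least $n/2$, whereas $|f_A|$ is typically $O(\sqrt{Z(f_A)})$. For the upper bounds we follow \cite{BEFL} in deleting a random set from a long interval, but we delete blocks of many different lengths.

Throughout, $C$ denotes an absolute constant whose value may change, and subscripts indicate dependence on a parameter. Norms and Fourier coefficients on $\T$ are taken with respect to $d\mu=dx/2\pi$. Since $f_{A,\varphi}$ has mean zero, we always have $Z(f_{A,\varphi})\geq2$.

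\section{Sums with values in a sector}

For $0<\alpha<\pi$, let $\Sigma_\alpha=\{re^{it}:r\geq0,\ |t|\leq\alpha/2\}$. We call $A$ \emph{$(\alpha,W)$-sectorial} if there are a set $X\subseteq\T$ with $1\leq|X|\leq W$ and a function $\omega$ of modulus one, constant on each arc of $\T\setminus X$, such that
\[ \omega(x)P_A(x)\in\Sigma_\alpha\qquad\text{for all }x\notin X. \]

\begin{observation}\label{obs:sector}
Let $\Phi$ be a finite set of phases such that $\Phi\cup(-\Phi)$ cuts $\R/\pi\Z$ into arcs of length at most $\alpha<\pi$. Then $A$ is $(\alpha,W)$-sectorial with $W=2\sum_{\varphi\in\Phi}Z(f_{A,\varphi})$.
\end{observation}

\begin{proof}
We have $f_{A,\varphi}=\Re(e^{i\varphi}P_A)$ and $f_{A,-\varphi}(x)=f_{A,\varphi}(-x)$. Let $X$ consist of the zeros of all the $f_{A,\pm\varphi}$ with $\varphi\in\Phi$. On each arc of $\T\setminus X$, the function $P_A$ avoids the lines $\Re(e^{\pm i\varphi}w)=0$, and so it stays in one of the sectors between them.
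\end{proof}

The next lemma localizes the classical $L^p$ inequality for analytic functions with values in a sector (see \cite[Chapter VII]{Zy}). What matters is that $p>1$ and that the bound does not depend on $|A|$.

\begin{lemma}\label{lem:Lp}
Let $A$ be $(\alpha,W)$-sectorial, with $X$ as above, and put $p=\min\{2,(1+\pi/\alpha)/2\}$. For $0<\delta<1$ we have
\[ \big\|P_A\cdot\one_{\{d(x,X)\geq\delta\}}\big\|_p\leq C_\alpha\delta^{-2}. \]
\end{lemma}

\begin{proof}
Fix a smooth $\beta\geq0$ with integral $1$ and support in $[-1/4,1/4]$. Let $\tau$ be the convolution of $\omega\cdot\one_{\{d(x,X)\geq\delta/2\}}$ with $\delta^{-1}\beta(x/\delta)\,dx$. Every point that contributes to $\tau(x)$ lies on the same arc as $x$. Hence $\tau=w\omega$, where $0\leq w\leq1$, and $w(x)=1$ when $d(x,X)\geq\delta$. In particular $\tau P_A$ takes values in $\Sigma_\alpha$.

Since $|\hat\tau(k)|\leq C(1+\delta|k|)^{-3}$, we have $\sum_k|k||\hat\tau(k)|\leq M:=C\delta^{-2}$. For each $k$, at most $|k|$ elements $a\in A$ satisfy $k+a\leq0$. So if $g$ is the part of $\tau P_A$ with positive frequencies, then $|\tau P_A-g|\leq M$. We regard $g$ as a continuous function on the closed unit disc which is analytic inside and vanishes at $0$.

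Put $L=M/\sin(\alpha/2)$ and $G=g+2L$. The disc of radius $M$ about $L$ lies in the convex cone $\Sigma_\alpha$. Thus $G$ takes values in $L+\Sigma_\alpha$ on the circle, and hence on the whole disc, by Poisson's formula. It follows that $G^p$ is analytic, and
\[ \cos(p\alpha/2)\int|G|^p\,d\mu\leq\Re\int G^p\,d\mu=(2L)^p. \]
As $p\alpha<\pi$, we get $\|\tau P_A\|_p\leq\|G\|_p+2L+M\leq C_\alpha\delta^{-2}$.
\end{proof}

\section{A structure theorem with polynomial bounds}

The aim of this section is the following lemma, which implies Theorem~\ref{thm:structure}.

\begin{lemma}\label{lem:structure}
If $W\geq2$ and $A$ is $(\alpha,W)$-sectorial, then $A$ is $W^{C_\alpha}$-structured.
\end{lemma}

We use an elementary fact, which is proved in the appendix.

\begin{fact}\label{fact:shift}
If the translates of a sequence on $\Z$ span a space of dimension at most $D$, and the sequence vanishes at $D$ consecutive integers, then it is zero. In particular, two $q$-patterns that agree at $q^2$ consecutive integers are equal, and a non-zero $q$-pattern has mean at least $q^{-2}$.
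\end{fact}

We first pass from approximate to exact structure on a single window. The use of small integer Hankel determinants goes back to the P\'olya--Carlson theorem \cite{Ca}; another finite version appears in \cite{SW}. The step from a recurrence to roots of unity is as in \cite{S}, except that the identity $u^2=u$ lets us use windows of polynomial length.

\begin{lemma}\label{lem:window}
Let $r\in\N$, $\ell=100r^4$ and $s\in\Z$. Suppose that there are $v_1,\ldots,v_r\in\mathbb{C}$ and $\theta_1,\ldots,\theta_r\in\R$ with
\[ \Big|\one_A(a)-\sum_{j=1}^rv_je^{ia\theta_j}\Big|\leq\frac1{8r^2}\qquad\text{for }s\leq a<s+\ell. \]
Then $\one_A$ agrees with an $8r^2$-pattern on $[s+2r,s+\ell-2r)$.
\end{lemma}

\begin{proof}
Consider the matrix with entries $\one_A(s+k+k')$, where $0\leq k<2r$ and $0\leq k'\leq\ell-2r$. Any $2r\times2r$ submatrix has operator norm at most $2r$, and lies within $1/(4r)$, in operator norm, of a matrix of rank at most $r$. Multiplying its singular values, we see that its determinant has modulus at most $(2r)^r(4r)^{-r}<1$. Being an integer, the determinant is zero.

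The rows are therefore dependent over $\mathbb{Q}$. Discard the zero coefficients at both ends of a dependence. We obtain $\Gamma\in\mathbb{Q}[z]$, of degree $d<2r$ and with $\Gamma(0)\neq0$, such that on $[s+2r,s+\ell-2r)$ the sequence $\one_A$ agrees with a solution $u:\Z\to\mathbb{Q}$ of the recurrence with characteristic polynomial $\Gamma$.

The translates of $u^2-u$ span a space of dimension at most $d^2+d\leq\ell-4r$, so $u^2=u$ on all of $\Z$, by Fact~\ref{fact:shift}. Hence some block of $d$ consecutive values of $u$ occurs twice. Such a block determines $u$ in both directions, so $u$ is periodic. Thus $u$ is a combination of sequences $\zeta^a$, where each $\zeta$ is a root of unity with $\Gamma(\zeta)=0$. A root of unity of order $k$ has degree at least $\sqrt{k/2}$ over $\mathbb{Q}$, and so $k\leq8r^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
We may take $W$ to be an integer. Put $r=4W$, $\ell=100r^4$ and $\delta=2\pi/M$, where $M=C_1r^7$ and $C_1$ is a large absolute integer. Fix a smooth $\chi:\R\to[0,1]$, supported in $[-1,1]$, whose integer translates sum to $1$. The functions $\chi_j(x)=\chi(x/\delta-j)$, for $j\in\Z/M\Z$, form a partition of unity on $\T$.

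Let $\cJ=\{j:d(j\delta,X)<2\delta\}$. Then $|\cJ|\leq r$, and $\sum_{j\in\cJ}\chi_j(x)=1$ whenever $d(x,X)<\delta$. By Lemma~\ref{lem:Lp} and the Hausdorff--Young inequality,
\[ \one_A=\sum_{j\in\cJ}\widehat{\chi_jP_A}+\varepsilon,\qquad\text{where}\quad\|\varepsilon\|_{\ell^{p'}(\Z)}\leq C_\alpha\delta^{-2},\quad p'=\frac p{p-1}. \]
Call $a\in\N$ \emph{bad} if $|\varepsilon(a)|>1/(16r^2)$. The number of bad integers is at most $(C_\alpha r^2\delta^{-2})^{p'}\leq W^{C_\alpha}$.

Next, $\widehat{\chi_jP_A}(a)=e^{-iaj\delta}v_j(a)$, where $v_j(a)=\sum_{b\in A}e^{ibj\delta}\hat\chi_0(a-b)$. We have $\hat\chi_0(k)=\delta\psi(\delta k)$ for a fixed Schwartz function $\psi$, and so
\[ |v_j(a+1)-v_j(a)|\leq\sum_k|\hat\chi_0(k+1)-\hat\chi_0(k)|\leq C\delta. \]
Replacing every $v_j(a)$ by $v_j(s)$ on a window $[s,s+\ell)$ therefore costs at most $C\delta\ell r$, which is at most $1/(16r^2)$ if $C_1$ is large. So Lemma~\ref{lem:window} applies to every window in $\N$ that contains no bad integer.

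Take a maximal interval of $\N$ without bad integers. If it has length at least $\ell$, then the patterns of two successive windows in it agree at $\ell-4r-1\geq(8r^2)^2$ consecutive integers, and so coincide by Fact~\ref{fact:shift}. Thus $\one_A$ agrees with one pattern on the whole interval, apart from at most $2r$ points at each end. We make singletons of these end points, of the points of the intervals shorter than $\ell$, and of the bad integers. On a singleton, $\one_A$ agrees with a constant pattern. This gives at most $W^{C_\alpha}$ pieces in all.
\end{proof}

\section{Growth from scale to scale}

We now show that a structured set with narrow sectors cannot be large.

\begin{lemma}\label{lem:growth}
Let $q$ be a sufficiently large integer. If $A$ is $q$-structured and $(\pi/4,q)$-sectorial, then $\log|A|\leq C\log^2q$.
\end{lemma}

Fix such a set $A$. Let $1=b_1<\cdots<b_K$, where $K\leq q$, be the left ends of its intervals, and let $u_1,\ldots,u_K$ be the patterns. As $A$ is finite, $u_K=0$. Put $u_0=0$ and $J_t=u_t-u_{t-1}$, so that
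\begin{equation}\label{eq:jumps} \one_A(a)=\sum_{t:\,b_t\leq a}J_t(a). \end{equation}
To follow one residue class through the intervals, let $\xi$ be uniformly random modulo $q!$, and define the random step function
\[ U(s)=\sum_{t:\,b_t\leq s}J_t(\xi),\qquad s\in\R. \]
It equals $u_t(\xi)$ on $[b_t,b_{t+1})$ and vanishes outside $[b_1,b_K)$. In particular it takes only the values $0$ and $1$.

For any step function $Y$ on $\R$ with finitely many jumps, and $h>0$, let
\[ V_h(Y)=\frac1h\int_\R|Y(s)-Y(s-h)|\,ds. \]
This seminorm measures the variation of $Y$ that is visible at resolution $h$. For $-\infty\leq S'<S\leq\infty$, let $Y[S',S]$ be the function that equals $Y$ between $S'$ and $S$, equals $Y(S')$ to the left, and equals $Y(S)$ to the right. The following properties are checked in the appendix.

\begin{fact}\label{fact:V}
\begin{enumerate}[label=\textup{(\alph*)}]
\item $V_h(Y)$ is at least $|Y(\infty)-Y(-\infty)|$. It is at most the total variation of $Y$, and at most $\frac2h\int|Y|$.
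\item $V_{kh}(Y)\leq V_h(Y)$ for $k\in\N$.
\item If $Y$ has no jump in $[S-h,S+h]$, then $V_h(Y)=V_h(Y[-\infty,S])+V_h(Y[S,\infty])$.
\item If $Y=1$ on an interval of length $h$ and $Y(\infty)=0$, then $V_h(Y)\geq1$.
\end{enumerate}
\end{fact}

The sector condition says that most of the variation of $U$ at resolution $h$ occurs not far beyond $h$.

\begin{lemma}\label{lem:energy}
If $h\geq q^{18}$ and $S\geq q^8h$, then
\[ \E\,V_h(U)\leq\sqrt2\;\E\,V_h(U[-\infty,S])+O(q^{-3}). \]
\end{lemma}

\begin{proof}
Let $\Lambda$ be the set of $\theta\in\T$ for which $e^{i\theta}$ has order at most $q$. It has at most $q^2$ points, and they are at least $2\pi q^{-2}$ apart. Write $J_t(a)=\sum_{\theta\in\Lambda}J_{t,\theta}e^{-ia\theta}$, where $|J_{t,\theta}|\leq1$, and put
\[ F_\theta(y)=\sum_tJ_{t,\theta}e^{ib_ty},\qquad F^S_\theta(y)=\sum_{t:\,b_t\leq S}J_{t,\theta}e^{ib_ty}. \]
Both functions are bounded by $q$.

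Let $\cK_h(y)=(1-\cos hy)/(\pi hy^2)$ be the Fej\'er kernel on $\R$. It has integral $1$, and its supremum and total variation are $O(h)$. The function $U(s)-U(s-h)=\sum_tJ_t(\xi)\one_{[b_t,b_t+h)}(s)$ takes values in $\{0,\pm1\}$, so its modulus equals its square. Plancherel's theorem in $s$, followed by orthogonality in $\xi$, gives
\begin{equation}\label{eq:planch}
\E\,V_h(U)=\E\int_\R\Big|\sum_tJ_t(\xi)e^{ib_ty}\Big|^2\cK_h(y)\,dy=\sum_{\theta\in\Lambda}\int_\R|F_\theta|^2\cK_h .
\end{equation}
The same identity holds with $U[-\infty,S]$ and $F^S_\theta$ in place of $U$ and $F_\theta$.

Summing geometric series in \eqref{eq:jumps}, first inside the unit disc, we find that
\[ P_A(x)=\sum_{\theta\in\Lambda}\frac{F_\theta(x-\theta)}{1-e^{i(x-\theta)}}\qquad(x\notin\Lambda). \]
Fix $\theta\in\Lambda$ and let $0<|y|\leq y_0:=q^{-11}$. At $x=\theta+y$, each of the other terms is $O(q^3)$. Since $1-e^{iy}=-2ie^{iy/2}\sin(y/2)$, we obtain
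\[ F_\theta(y)=-2i\sin(y/2)P_A(\theta+y)+O(q^5y_0). \]
Now $\omega P_A\in\Sigma_{\pi/4}$ implies that $|P_A|^2\leq\sqrt2\,\Re(\omega^2P_A^2)$. So with $\Omega(y)=-\omega(\theta+y)^2$ we have
\[ |F_\theta(y)|^2\leq\sqrt2\,\Re\big(\Omega(y)F_\theta(y)^2\big)+O(q^{-5}) \]
for almost all $|y|\leq y_0$. The mass of $\cK_h$ outside $[-y_0,y_0]$ is $O(1/(hy_0))=O(q^{-7})$, and hence
\begin{equation}\label{eq:local}
\int_\R|F_\theta|^2\cK_h\leq\sqrt2\,\Big|\int_{-y_0}^{y_0}\Omega F_\theta^2\,\cK_h\Big|+O(q^{-5}).
\end{equation}
Because all the $b_t$ are positive, $F_\theta^2-(F^S_\theta)^2$ is a sum of at most $q^2$ terms $\gamma e^{iby}$ with $|\gamma|\leq1$ and $b>S$. The function $\Omega\cK_h\one_{[-y_0,y_0]}$ has total variation $O(qh)$, so integration by parts shows that each such term contributes $O(qh/S)=O(q^{-7})$ to the integral on the right of \eqref{eq:local}. Therefore
\[ \int_\R|F_\theta|^2\cK_h\leq\sqrt2\int_\R|F^S_\theta|^2\cK_h+O(q^{-5}). \]
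We sum over $\theta$ and apply \eqref{eq:planch}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
For $j\geq1$ put $h_j=q^{18j}$. Choose $S_j\in[q^8h_j,2q^8h_j]$ at distance more than $h_j$ from every $b_t$. This is possible because the excluded set has measure at most $2qh_j$. Define the low, middle and top variations by
\[ L_j=\E\,V_{h_j}(U[-\infty,S_j]),\qquad M_j=\E\,V_{h_j}(U[S_{j-1},S_j]),\qquad T_j=\E\,V_{h_j}(U[S_j,\infty]), \]
the second for $j\geq2$ only. By Fact~\ref{fact:V}(c) and Lemma~\ref{lem:energy}, we have $L_j+T_j\leq\sqrt2L_j+O(q^{-3})$, and so
\begin{equation}\label{eq:TL} T_j\leq L_j/2+O(q^{-3}). \end{equation}

For an inequality in the other direction, let $j\geq2$ and abbreviate $h=h_j$, $S=S_j$, $S'=S_{j-1}$. We have
\[ U[-\infty,S]=U[S',S]-U(S')\one_{(-\infty,S')}+U\one_{[0,S')}. \]
By Fact~\ref{fact:V}(a), it follows that $V_h(U[-\infty,S])\leq V_h(U[S',S])+U(S')+2S'/h$. Since $U(\infty)=0$, the same fact gives
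\[ U(S')\leq|U(S')-U(S)|+U(S)\leq V_h(U[S',S])+V_h(U[S,\infty]). \]
Taking expectations, we get $L_j\leq T_j+2M_j+4q^{-10}$. With \eqref{eq:TL}, this yields $M_j\geq T_j/2-O(q^{-3})$. Parts (b) and (c) of Fact~\ref{fact:V} now give
\[ T_{j-1}\geq\E\,V_{h_j}(U[S_{j-1},\infty])=M_j+T_j\geq\tfrac32T_j-O(q^{-3}). \]
As $q$ is large, we conclude that
\begin{equation}\label{eq:step} T_j\geq q^{-2}\quad\Longrightarrow\quad T_{j-1}\geq\tfrac43T_j. \end{equation}

We may assume that $|A|\geq q^{28}$. Let $k\geq1$ be the largest integer with $q^{18k+10}\leq|A|$. Some interval $[b_t,b_{t+1})$ contains at least $|A|/q$ elements of $A$. Its pattern $u_t$ is non-zero and its length is at least $q^9h_k\geq S_k+h_k$, so it contains an interval of length $h_k$ to the right of $S_k$. By Fact~\ref{fact:V}(d) and Fact~\ref{fact:shift},
\[ T_k\geq\E\,u_t(\xi)\geq q^{-2}. \]
Iterating \eqref{eq:step} gives $T_1\geq(4/3)^{k-1}q^{-2}$. But $U$ has at most $q$ jumps, so $T_1\leq q$. Hence $k\leq C\log q$, and the lemma follows from $|A|<q^{18k+28}$.
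\end{proof}

\section{Two bounds from the Mahler measure}

We turn to the lower bounds in Theorem~\ref{thm:main2}. Write $\Ma(g)=\exp\int\log|g|\,d\mu$. Recall that $\Ma$ is multiplicative and that $\Ma(g)\leq\|g\|_p$ for all $p>0$. By Jensen's formula, if $g$ is a trigonometric polynomial then $\Ma(g)$ is at least the modulus of its highest Fourier coefficient.

\begin{lemma}\label{lem:levels}
We have $\max A\leq C\sqrt{Z(f_A)}\,\max_{\lambda}Z(f_A-\lambda)$.
\end{lemma}

\begin{proof}
Put $f=f_A$, let $X$ be its zero set and let $Z=|X|$. As in the usual proof of the Sturm--Hurwitz theorem, we test $f$ against a function with the same sign. Let
\[ \tau(x)=\operatorname{sgn}(f(x))\min\{1,Z\,d(x,X)\}. \]
This function is bounded by $1$ and is $Z$-Lipschitz, so $\sum_k(1+k^2/Z^2)|\hat\tau(k)|^2\leq2$. By the Cauchy--Schwarz inequality,
\[ \int|f\tau|\,d\mu=\int f\tau\,d\mu\leq\sum_k|\hat\tau(k)|\leq C\sqrt Z. \]
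Also $\int|\tau|^{-1/2}d\mu\leq1+\frac Z\pi\int_0^{1/Z}(Zt)^{-1/2}dt\leq2$. H\"older's inequality then gives
\[ \int|f|^{1/3}d\mu\leq\Big(\int|f\tau|\,d\mu\Big)^{1/3}\Big(\int|\tau|^{-1/2}d\mu\Big)^{2/3}\leq CZ^{1/6}. \]
Since $\log(1+t^2)\leq C|t|^{1/3}$, it follows that $\Ma(1+f^2/Z)\leq C$. Changing variables on each interval where $f$ is monotone, we conclude that
\[ \frac{\max A}2\leq\Ma(f')\leq C\int\frac{|f'|}{1+f^2/Z}\,d\mu=\frac C{2\pi}\int_\R\frac{Z(f-\lambda)}{1+\lambda^2/Z}\,d\lambda\leq C\sqrt Z\max_\lambda Z(f-\lambda).\qedhere \]
\end{proof}

For the phases we need Kolmogorov's inequality \cite[Chapter VII]{Zy}: if $G$ is analytic near the closed unit disc and $G(0)$ is real, then $\|G\|_{1/2}\leq C\|\Re G\|_1$ on the unit circle.

\begin{lemma}\label{lem:phases}
We have $\max A\leq C\big(\int_0^\pi Z(f_{A,\varphi})\,d\varphi\big)^{3/2}$.
\end{lemma}

\begin{proof}
Let $Q(z)=\sum_{a\in A}z^a$ and $R(z)=zQ'(z)/Q(z)=\sum_\zeta z/(z-\zeta)$, where $\zeta$ runs over the roots of $Q$ with multiplicity. Put $v=\|\Re R\|_1$. Away from the zeros of $P_A$, the derivative of $\arg P_A(x)$ is $\Re R(e^{ix})$, and $f_{A,\varphi}(x)=0$ exactly when $\arg P_A(x)\equiv\pi/2-\varphi\pmod\pi$. A change of variables therefore gives
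\[ \int_0^\pi Z(f_{A,\varphi})\,d\varphi\geq2\pi v. \]

Let $k\geq1$ be the number of roots with $|\zeta|\leq1$. Write $R=R_1+R_2$, where $R_1$ is the sum over these roots. On the circle, each term of $R_1$ has real part at least $1/2$. The function $R_2$ is analytic near the closed disc and vanishes at $0$, so it has mean zero. Hence
\[ k/2\leq\|\Re R_1\|_1=\int\Re R\,d\mu\leq v,\qquad\text{and}\qquad\|\Re R_2\|_1\leq2v. \]
Kolmogorov's inequality gives $\|R_2\|_{1/2}\leq Cv$. We also apply it to $\sum_{|\zeta|\leq1}(1-\rho\bar\zeta z)^{-1}$, where $0<\rho<1$. This function has positive real part and mean $k$, and it tends to $\overline{R_1}$ almost everywhere on the circle as $\rho\to1$. By Fatou's lemma, $\|R_1\|_{1/2}\leq Ck$. Thus $\Ma(R)\leq\|R\|_{1/2}\leq Cv$.

Finally, take $\rho^2=k/(k+1)$. Jensen's formula shows that
\[ \rho^k\,\Ma(Q)\leq\prod_\zeta\max\{\rho,|\zeta|\}=\Ma(Q(\rho z))\leq\|Q(\rho z)\|_2\leq\sqrt k, \]
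and so $\Ma(Q)\leq\sqrt{ek}$. Therefore $\max A\leq\Ma(Q')=\Ma(R)\Ma(Q)\leq Cv^{3/2}$.
\end{proof}

\section{A probabilistic construction}

Let $n$ be large, and put $m=\lceil n^{2/3}\rceil$ and $j_*=\lceil\frac12\log_2m\rceil$. For each $0\leq j\leq j_*$, take $m_j=\lceil m2^{-3j/2}\rceil$ adjacent blocks, each consisting of $2^j$ consecutive integers. Lay these families one after another, starting from $1$. They fit inside $[1,4m]$. Select each block independently with probability $1/2$, let $B$ be the union of the selected blocks, and define
\[ A=\{1,\ldots,n+|B|\}\setminus B, \]
so that $|A|=n$. The blocks of length one give the model of \cite{BEFL}. The longer blocks act near $x=0$, which is where the logarithm in \cite{JS,K} arises.

\begin{lemma}\label{lem:random}
For every $\varphi\in\R$, we have $\E\max_\lambda Z(f_{A,\varphi}-\lambda)\leq Cn^{2/3}$.
\end{lemma}

Fix $\varphi$. Only the levels $|\lambda|\leq n$ matter. With $\nu=n+|B|+1/2\in[n,2n]$, we have
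\[ 2\sin(x/2)\big(f_{A,\varphi}(x)-\lambda\big)=\sin(\nu x+\varphi)-H_\lambda(x), \]
where $H_\lambda(x)=\sin(x/2+\varphi)+2\sin(x/2)(f_{B,\varphi}(x)+\lambda)$. So all the zeros lie in
\[ \cE_\lambda=\{x\in[-\pi,\pi]:|H_\lambda(x)|\leq1\}. \]
We count them by taking high derivatives, which is the method of \cite{JS}.

\begin{lemma}\label{lem:count}
For $|\lambda|\leq n$, we have $Z(f_{A,\varphi}-\lambda)\leq C(n|\cE_\lambda|+m)$.
\end{lemma}

\begin{proof}
The trigonometric polynomial $H_\lambda^2-1$ has degree $O(m)$. It is not identically zero, because $H_\lambda(x+2\pi)=-H_\lambda(x)$ forces $H_\lambda$ to vanish somewhere. So $\cE_\lambda$ is a union of $O(m)$ intervals and points, and it can be covered by $O(n|\cE_\lambda|+m)$ intervals of length $1/\nu$.

Suppose that $\sin(\nu x+\varphi)-H_\lambda(x)$ has six zeros in one of these intervals. By Rolle's theorem, its fourth and fifth derivatives vanish at some points $x_1$ and $x_2$ of the interval. For $k\in\{4,5\}$ we have $|H_\lambda^{(k)}|\leq Cnm^k=o(\nu^k)$. Hence $\sin(\nu x_1+\varphi)=o(1)$ and $\cos(\nu x_2+\varphi)=o(1)$, which is impossible as $|\nu x_1-\nu x_2|\leq1<\pi/2$.
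\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:random}]
By Lemma~\ref{lem:count}, it suffices to show that $\E\sup_\lambda|\cE_\lambda|\leq Cm^{-1/2}$. The range $|x|\leq\pi2^{-j_*-1}$ has length $O(m^{-1/2})$. Negative $x$ are treated like positive $x$, with $-\varphi$ in place of $\varphi$. So fix $0\leq j\leq j_*$, and put $\ell=2^j$ and $I=[\pi/(2\ell),\pi/\ell]$.

Let $g(x)=f_{B,\varphi}(x)+\sin(x/2+\varphi)/(2\sin(x/2))$. Since $2\sin(x/2)\geq1/\ell$ on $I$, every $x\in\cE_\lambda\cap I$ satisfies $|g(x)+\lambda|\leq\ell$. As in Esseen's concentration inequality, we use the bound $\one_{[-1,1]}(y)\leq2\int_{-1}^1(1-|t|)e^{ity}dt$. It gives
\begin{equation}\label{eq:esseen}
\sup_\lambda|\cE_\lambda\cap I|\leq2\int_{-1}^1|Y(t)|\,dt,\qquad\text{where}\quad Y(t)=\int_Ie^{itg(x)/\ell}\,dx.
\end{equation}

If the $k$th block of length $\ell$ is selected, it adds $c_k(x)=\sigma(x)\cos(k\ell x+\psi(x))$ to $g(x)/\ell$. Here $\psi$ does not depend on $k$, and $\sigma(x)=\sin(\ell x/2)/(\ell\sin(x/2))$ lies in $[2/\pi,1]$ for $x\in I$. Put $\Delta_k=c_k(x)-c_k(x')$. Using independence, and $\cos y\leq e^{-y^2/2}$ for $|y|\leq1$, we have for $|t|\leq1$ that
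\[ \E|Y(t)|^2\leq\iint_{I^2}\prod_{k=1}^{m_j}\cos(t\Delta_k/2)\,dx\,dx'\leq\iint_{I^2}\exp\Big(-\frac{t^2}8\sum_{k=1}^{m_j}\Delta_k^2\Big)dx\,dx'. \]
Let $\eta$ be the least distance from $2\pi\Z$ among the four numbers $2\ell x$, $2\ell x'$, $\ell(x\pm x')$. Expanding the squares and summing geometric series gives
\[ \sum_{k=1}^{m_j}\Delta_k^2=\frac{m_j}2\big(\sigma(x)^2+\sigma(x')^2\big)+O(1/\eta). \]
This is at least $m_j/4$ unless $\eta\leq C/m_j$, and the exceptional pairs form a proportion $O(1/m_j)$ of $I^2$. Hence $\E|Y(t)|\leq|I|\big(e^{-t^2m_j/64}+Cm_j^{-1/2}\big)$, and \eqref{eq:esseen} yields
\[ \E\sup_\lambda|\cE_\lambda\cap I|\leq C2^{-j}m_j^{-1/2}\leq C2^{-j/4}m^{-1/2}. \]
Summing over $j$ completes the proof.
\end{proof}

\section{Proofs of main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
As $\varphi\not\equiv-\varphi\pmod\pi$, Observation~\ref{obs:sector} shows that $A$ is $(\alpha,2Z(f_{A,\varphi}))$-sectorial, for some $\alpha<\pi$ that depends only on $\varphi$. Now apply Lemma~\ref{lem:structure} and recall that $Z(f_{A,\varphi})\geq2$.
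\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Let $Z\geq2$ be the maximum in the statement. By Observation~\ref{obs:sector} with $\Phi=\{0,\pi/4,\pi/2\}$, the set $A$ is $(\pi/4,6Z)$-sectorial. By Lemma~\ref{lem:structure}, the hypotheses of Lemma~\ref{lem:growth} hold with $q=Z^{C}$, for a large absolute integer $C$. Thus $\log n=O(\log^2Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Since $\max A\geq n$ and $Z(f_A)\leq\max_\lambda Z(f_A-\lambda)$, the two lower bounds follow from Lemmas~\ref{lem:levels} and~\ref{lem:phases}. For the upper bounds we may assume that $n$ is large. By Lemma~\ref{lem:random} and Fubini's theorem, the random set $A$ satisfies
\[ \E\Big(\max_\lambda Z(f_A-\lambda)+\int_0^\pi Z(f_{A,\varphi})\,d\varphi\Big)\leq Cn^{2/3}. \]
So there is a single set of size $n$ that attains both bounds.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Fact~\ref{fact:shift}]
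Translation by $1$ is an invertible operator on the span of the translates. By the Cayley--Hamilton theorem, the sequence satisfies a recurrence of order at most $D$ whose first and last coefficients are non-zero. So $D$ consecutive zeros propagate in both directions. There are at most $q^2$ roots of unity of order at most $q$, so we may take $D=q^2$ for a $q$-pattern or for a difference of two of them. In particular, a non-zero $q$-pattern takes the value $1$ in every block of $q^2$ consecutive integers.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:V}]
If $Y$ has jumps $y_t$ at the points $s_t$, then almost everywhere
\[ Y(s)-Y(s-h)=\sum_ty_t\one_{[s_t,s_t+h)}(s). \]
Hence $|\sum_ty_t|\leq V_h(Y)\leq\sum_t|y_t|$. The last bound in (a) is the triangle inequality. For (b), write $Y(s)-Y(s-kh)$ as a sum of $k$ translates of $Y(s)-Y(s-h)$. For (c), the terms with $s_t<S$ are supported to the left of $S$, and the others are supported to the right of $S$. For (d), if $Y=1$ on $(s_0,s_0+h)$, then
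\[ \int_{s_0+h}^\infty\big(Y(s-h)-Y(s)\big)\,ds=\int_{s_0}^{s_0+h}Y(s)\,ds=h.\qedhere \]
\end{proof}

\end{document}
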